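\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cU}{\mathcal U}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\qed}{\hfill\rule{5pt}{5pt}\par\medskip}

\title{A Substitution operator, Centre and\\
Representations of $\cU_q(osp(1|2))$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We let $\cU_q(osp(1|2))$ act on polynomials in two variables, with one
fermionic generator acting as a substitution. At a root of unity this
action is not faithful, but it is faithful in each degree. This gives
the theorem of Arnaudon and Bauer on the centre in a few lines, with
no prior basis theorem. Their relations in the centre and their
classification of finite dimensional irreducible representations are
recovered as well.
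\end{abstract}

\section{Motivations}

For generic $q$, the Casimir operator generates the centre of
$\cU_q(osp(1|2))$. At a root of unity the centre is larger. Arnaudon
and Bauer \cite{AB} determined it with the help of the Scasimir
operator $S$ of Le\'sniewski \cite{Les}, and they classified the
finite dimensional irreducible representations.

Their computation of the centre needs some preparation: a commutation
formula for $f^me$, a product formula for $f^me^m$, a
Poincar\'e--Birkhoff--Witt theorem obtained by two Ore extensions, and
a change of basis that brings in $S$. The two-parameter version
\cite{LHJ} follows the same plan.

The shortest earlier route known to us goes through the generalised
Weyl algebras of Bavula \cite{Bav}. Their centre was computed by
Kulkarni \cite[Cor.~2.0.2]{Kul}; see also \cite[Prop.~2.5]{BO} and
\cite[Lemma~1.8]{LN}. One identifies the algebra with a generalised
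Weyl algebra, appeals to the basis theorem for such algebras, and
computes commutators in that basis.

Here a single module replaces these three steps. It turns each
homogeneous element into a polynomial times a substitution, and one
sees at sight when such an operator commutes with the generators. The
module itself is not new: it is the universal Whittaker module of
Benkart and Ondrus \cite[Section~3]{BO}. In their paper it comes after
the basis and the centre, whereas we obtain both from it.

The proof of the theorem on the centre occupies sections
\ref{sect:commutations} to \ref{sect:restrictions}. Sections
\ref{sect:relations} and \ref{sect:representations} treat the
relations and the representations. No result from the references is
assumed. Two statements of \cite{AB} need a qualification, which we
give after the corresponding theorems.

\section{Notations}

Throughout, $q$ is a primitive $l^{\rm th}$ root of unity with $l>2$,
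and a square root $q^{1/2}$ is chosen. Let $L={\rm lcm}(2,l)$, and let
$l'$ be the order of $q'=-q$. Thus $l'=L$, except that $l'=L/2$ when
$l$ is twice an odd integer. Put
\[
\eta=(q^{1/2}+q^{-1/2})(q-q^{-1})\neq0,\qquad
h(x)=q^{1/2}x-q^{-1/2}x^{-1}.
\]

We write $\cU=\cU_q(osp(1|2))$ for the complex algebra generated by
$e,f,k^{\pm1}$ subject to
\begin{equation}\label{eq:def}
kek^{-1}=qe,\qquad kfk^{-1}=q^{-1}f,\qquad
ef+fe=\frac{k-k^{-1}}{q-q^{-1}}.
\end{equation}
It is $\ZZ$-graded by $\deg f=1$, $\deg e=-1$, $\deg k=0$. Set
$w_n=f^n$ for $n\ge0$ and $w_n=e^{-n}$ for $n<0$, and
\[
S=h(k)-\eta fe,\qquad C=S^2+2,\qquad F=f^L,\qquad E=e^L.
\]

On the domain $R=\CC[x,x^{-1},y]$ we consider the substitution
\[
(\tau p)(x,y)=p(qx,-y),
\]
which has order $L$, and the nonzero polynomials
\[
A_j=\eta^{-1}\left(h(q^{-j}x)-(-1)^jy\right),\qquad j\in\ZZ.
\]
They satisfy
\begin{equation}\label{eq:A}
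\tau A_j=A_{j-1},\qquad A_{j+L}=A_j,\qquad
A_0+A_1=\frac{x-x^{-1}}{q-q^{-1}}.
\end{equation}

\section{Commutations}\label{sect:commutations}

Since $k$ commutes with $fe$, it commutes with $S$. So
$\hat p=p(k,S)$ is defined for every $p\in R$. The definition of $S$
gives the first of the identities
\begin{equation}\label{eq:fe}
fe=\hat A_0,\qquad ef=\hat A_1,
\end{equation}
and the second follows from (\ref{eq:def}) and (\ref{eq:A}). Hence
$e(fe)=(ef)e$ and $f(ef)=(fe)f$ read
\[
e\,(h(k)-S)=(h(q^{-1}k)+S)\,e,\qquad
f\,(h(q^{-1}k)+S)=(h(k)-S)\,f.
\]
The terms in $h$ cancel, because $ek=q^{-1}ke$ and $fk=qkf$. What is
left is Le\'sniewski's observation that $S$ anticommutes with $e$ and
$f$. Therefore
\begin{equation}\label{eq:move}
f\hat p=\widehat{\tau p}\,f,\qquad e\hat p=\widehat{\tau^{-1}p}\;e.
\end{equation}

In a word in the generators, move the polynomials to the left by
(\ref{eq:move}), and remove each adjacent pair $fe$ or $ef$ by
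(\ref{eq:fe}). Only a power of $f$ or of $e$ survives on the right.
This proves

\begin{prop}\label{prop:span}
Every element of degree $n$ is of the form $\hat p\,w_n$ with $p\in R$.
\end{prop}

\section{Substitutions}\label{sect:substitutions}

Let the generators act on $g\in R$ by
\begin{equation}\label{eq:model}
k\cdot g=xg,\qquad f\cdot g=\tau g,\qquad e\cdot g=\tau^{-1}(A_0g).
\end{equation}
The first two relations in (\ref{eq:def}) hold because $\tau x=qx$.
The third holds by (\ref{eq:A}), since $fe$ and $ef$ act as
multiplication by $A_0$ and $A_1$. So $R$ is a $\cU$-module, and $S$
acts as multiplication by $h(x)-\eta A_0=y$. It follows that
\begin{equation}\label{eq:op}
\hat p\,w_n\ \mbox{ acts as }\ p\,c_n\tau^n,\qquad
c_n=\begin{cases}1&(n\ge0),\\ A_1A_2\cdots A_{-n}&(n<0).\end{cases}
\end{equation}
This operator sends $1$ to $p\,c_n$, which vanishes only for $p=0$. We
conclude

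\begin{prop}\label{prop:faithful}
The polynomial $p$ in Proposition \ref{prop:span} is unique, and a
homogeneous element that acts as zero on $R$ is zero.
\end{prop}

\section{Restrictions}\label{sect:restrictions}

Let $B_0=\CC[k^l,k^{-l},C]$ and $B=B_0[F]+B_0[E]$.

\begin{theo}[{\cite[Theorem~1]{AB}}]\label{theo:centre}
The monomials
\begin{equation}\label{eq:basis}
k^iS^jw_n\qquad\mbox{with}\quad L\mid n\quad\mbox{and}\quad q^i(-1)^j=1
\qquad(i,n\in\ZZ,\ j\ge0)
\end{equation}
form a basis of the centre of $\cU$. In particular $B$ is central,
$B_0[F]\cap B_0[E]=B_0$, and:
\begin{itemize}
\item for odd $l$, the centre equals $B$;
\item for even $l$, the central elements are the sums
$b_0+b_1k^{l/2}S$ with $b_0,b_1\in B$, and $b_0,b_1$ are unique.
\end{itemize}
\end{theo}
{\em Proof:}
The generators are homogeneous, so an element is central exactly when
its homogeneous components are. Let $u=\hat p\,w_n\neq0$. Its
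commutators with the generators are homogeneous. By Proposition
\ref{prop:faithful}, they vanish if and only if they vanish on $R$.
In view of (\ref{eq:model}) and (\ref{eq:op}), $u$ is therefore
central if and only if the operator $p\,c_n\tau^n$ commutes with $x$,
$y$ and $\tau$.

It commutes with $x$ and $y$ if and only if $\tau^n$ fixes them, that
is, $L\mid n$. In that case $c_n$ is $\tau$-invariant, because $\tau$
permutes its factors cyclically. Commutation with $\tau$ then means
$\tau p=p$. As $\tau(x^iy^j)=q^i(-1)^jx^iy^j$, the monomials
(\ref{eq:basis}) span the centre. They are independent by Proposition
\ref{prop:faithful}.

Those with $j$ even are the $k^iS^jw_n$ with $l\mid i$ and $L\mid n$.
They span $B$, and the conditions $n\ge0$, $n\le0$, $n=0$ single out
$B_0[F]$, $B_0[E]$, $B_0$. An odd $j$ requires $q^i=-1$. This is
impossible for odd $l$, and means $i\equiv l/2 \pmod l$ for even $l$.
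In the latter case multiplication by $k^{l/2}S$ is a bijection from
the monomials (\ref{eq:basis}) with $j$ even to those with $j$ odd.
\qed

In \cite{AB} the even case is expressed by calling the centre a free
$B$-module with basis $1,k^{l/2}S$. When $4\mid l$, the space $B$ is a
ring and this is literally the statement above. When $l$ is twice an
odd integer, $B$ is not a ring (see section \ref{sect:relations}), and
freeness has to be understood as the uniqueness of $b_0$ and $b_1$.

\section{Observations}

The module $R$ is not faithful, since $F$ acts as the identity. The
grading is what makes this harmless: the proof never compares elements
of different degrees. It also explains why $F$ is central. The
identity operator commutes with everything, and Proposition
\ref{prop:faithful} lifts this fact to $\cU$.

Proving independence by an action on polynomials is an old device; see
\cite[Chapter~1]{Jan} for $\cU_q(sl(2))$. Degree by degree,
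(\ref{eq:op}) is the familiar realisation of a generalised Weyl
algebra inside a skew Laurent ring. The use of representations to
check identities in a centre also appears in \cite{AAB}. Our gain over
the route through \cite{Kul,BO,LN} is thus one of economy. We need no
second algebra and no isomorphism with it, independence comes from
evaluating at $1$, and no commutator with $e$ has to be computed in
the proof of Theorem \ref{theo:centre}.

If $q$ is not a root of unity, the same argument forces $n=i=0$ and
$j$ even, and the centre is $\CC[C]$.

\section{Relations}\label{sect:relations}

To multiply the monomials (\ref{eq:basis}), only the product $FE$ is
missing. By (\ref{eq:op}) and Proposition \ref{prop:faithful},
\[
f^me^m=\hat N_m,\qquad N_m=A_0A_{-1}\cdots A_{1-m}.
\]
The closed form below is the srelation of \cite{AB}, modelled on
Kerler's relation for $\cU_q(sl(2))$ \cite{Ker}. Define Chebychev
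polynomials by $P_0=2$, $P_1=y$ and $P_{m+1}=yP_m+P_{m-1}$. For
$m\ge1$, $P_m$ is monic of degree $m$, has the parity of $m$, and
satisfies $P_m(t-t^{-1})=t^m+(-t)^{-m}$.

\begin{prop}
One has
\begin{equation}\label{eq:srel}
(-1)^{l'(l'+1)/2}\,\eta^{l'}f^{l'}e^{l'}
=P_{l'}(S)-(q^{1/2}k)^{l'}-(-q^{1/2}k)^{-l'}.
\end{equation}
Moreover $FE=f^{l'}e^{l'}$, unless $l$ is twice an odd integer, in
which case $FE=-(f^{l'}e^{l'})^2$.
\end{prop}
{\em Proof:}
With $t_j=q'^jq^{1/2}x$ we have
$(-1)^{j+1}\eta A_{-j}=y-(t_j-t_j^{-1})$. So the two sides of
(\ref{eq:srel}) come from monic polynomials of degree $l'$ in $y$.
Both vanish at the $l'$ distinct elements $t_j-t_j^{-1}$, $0\le j<l'$,
of $\CC[x,x^{-1}]$. Hence they are equal. If $l$ is twice an odd
integer, then $L=2l'$, $l'$ is odd and $A_{j+l'}=-A_j$, so that
$N_L=-N_{l'}^2$. Otherwise $L=l'$.
\qed

When $L=l'$, the right hand side of (\ref{eq:srel}) lies in $B_0$, so
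$B$ is a ring. When $L=2l'$, its square has a nonzero part odd in $S$,
so $FE\notin B$.

\section{Representations}\label{sect:representations}

The modules below are those of \cite{AB}. They are instances of the
circles and chains of Drozd, Guzner and Ovsienko \cite{DGO}. We build
the three families by one formula, so that a single argument proves
their irreducibility.

A common eigenvector of $k$ and $S$ has a {\em weight}, the pair of
its eigenvalues. Given $\lambda\neq0$ and $\sigma$, put
\[
z_m=(q^{-m}\lambda,(-1)^m\sigma),\qquad a_m=A_0(z_m)=A_m(\lambda,\sigma).
\]
The period $r$ of the sequence $z_m$ is $L$, except that $r=l$ when
$l$ is odd and $\sigma=0$. By (\ref{eq:fe}) and (\ref{eq:move}), in
any module $f$ and $e$ send the weight space of $z_m$ into those of
$z_{m+1}$ and $z_{m-1}$, and
\begin{equation}\label{eq:weights}
fe=a_m,\qquad ef=a_{m+1}\qquad\mbox{on the weight space of }z_m.
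\end{equation}

Consider the operators
\[
k\ket m=q^{-m}\lambda\ket m,\qquad f\ket{m-1}=\alpha_m\ket m,\qquad
e\ket m=\beta_m\ket{m-1},
\]
with the following choices.
\begin{itemize}
\item $M_+(\lambda,\phi,\sigma)$, for $\phi\neq0$. Here $m\in\ZZ/r\ZZ$
and $(\alpha_m,\beta_m)=(\phi,a_m/\phi)$.
\item $M_-(\lambda,\epsilon,\sigma)$, for $\epsilon\neq0$. Here
$m\in\ZZ/r\ZZ$ and $(\alpha_m,\beta_m)=(a_m/\epsilon,\epsilon)$.
\item $M_d(\lambda)$. Here $\sigma=h(\lambda)$, so that $a_0=0$, and
$d$ is the least positive integer with $a_d=0$; thus $d\le r$. The
basis is $\ket0,\dots,\ket{d-1}$. We take
$(\alpha_m,\beta_m)=(1,a_m)$ for $0<m<d$, and
$e\ket0=f\ket{d-1}=0$.
\end{itemize}
The first two families are called periodic and the third nilpotent.
For $l$ odd and $\sigma=0$, the periodic modules are the
$M_+(\lambda,\phi)$ and $M_-(\lambda,\epsilon)$ of \cite{AB}.

In every case $fe\ket m=a_m\ket m$ and $ef\ket m=a_{m+1}\ket m$. So
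(\ref{eq:def}) holds by (\ref{eq:A}), and $\ket m$ has weight $z_m$.
The weights of the basis vectors are distinct, hence a nonzero
submodule contains a basis vector. From it $f$ and $e$ lead to all the
others. All these modules are therefore irreducible.

For $\sigma=h(\lambda)$ one has
\[
\eta a_m=(-1)^mq^{1/2}\lambda^{-1}(q'^{-m}-1)(\lambda^2-q'^{m-1}).
\]
The definition of $d$ thus amounts to the conditions found in
\cite{AB}:
\begin{equation}\label{eq:d}
\begin{array}{ll}
\mbox{either}&1\le d<l'\ \mbox{ and }\ \lambda^2=q'^{d-1},\\
\mbox{or}&d=l'\ \mbox{ and }\ q'\lambda^2\notin\{q',q'^2,\dots,q'^{l'-1}\}.
\end{array}
\end{equation}

\begin{theo}[{cf.\ \cite[Theorem~2]{AB}}]
Up to equivalence, the finite dimensional irreducible representations
of $\cU$ are:
\begin{itemize}
\item the periodic modules $M_+(\lambda,\phi,\sigma)$ and
$M_-(\lambda,\epsilon,\sigma)$, of dimension $L$, or $l$ if $l$ is odd
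and $\sigma=0$;
\item the nilpotent modules $M_d(\lambda)$, one for each
$\lambda\neq0$, of dimension $d$ given by (\ref{eq:d}).
\end{itemize}
Two periodic modules are equivalent if and only if they have the same
central character, with one exception. If $l$ is odd and $\sigma=0$,
exactly two inequivalent periodic modules share the character, and
they differ by the signs of $e$ and $f$.
\end{theo}
{\em Proof:}
Let $V$ be irreducible and finite dimensional. It is enough to find a
nonzero homomorphism from a module of the list to $V$.

Suppose that $f$ is invertible, and let $(\lambda,\sigma)$ be any
weight of $V$. Its weight space is stable under $f^r$, so it contains
a vector $v\neq0$ with $f^rv=\phi^rv$ for some $\phi\neq0$. The
vectors $v_m=\phi^{-m}f^mv$ have period $r$ and satisfy
$fv_{m-1}=\phi v_m$. By (\ref{eq:weights}),
$ev_m=\phi^{-1}efv_{m-1}=\phi^{-1}a_mv_{m-1}$. So $\ket m\mapsto v_m$
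maps $M_+(\lambda,\phi,\sigma)$ to $V$. If $e$ is invertible, take
instead $e^rv=\epsilon^rv$ and $v_m=\epsilon^me^{-m}v$. Then
$ev_m=\epsilon v_{m-1}$ and $fv_{m-1}=\epsilon^{-1}a_mv_m$, which
gives $M_-(\lambda,\epsilon,\sigma)$.

Suppose that neither is invertible. The kernel of $e$ is stable under
$k$ and $S$, so it contains a vector $v\neq0$ of some weight
$(\lambda,\sigma)$. By (\ref{eq:weights}), $a_0=0$, and the vectors
$v_m=f^mv$ satisfy $ev_m=a_mv_{m-1}$ for $m>0$. As $a_d=0$, those with
$m\ge d$ span a submodule. It lies in $fV\neq V$, so it is zero. Hence
$\ket m\mapsto v_m$ maps $M_d(\lambda)$ to $V$. This module determines
$\lambda$, the eigenvalue of $k$ on the kernel of $e$.

Equivalent modules have the same central character. Conversely, let
$V$ and $V'$ be periodic with the same central character. The value of
$k^l$ allows us to choose weights $(\lambda,\sigma)$ of $V$ and
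$(\lambda,\sigma')$ of $V'$ with the same $\lambda$. For even $l$, the
value of $k^{l/2}S$ gives $\sigma'=\sigma$. For odd $l$, that of $C$
gives $\sigma'=\pm\sigma$, and both signs occur in $V'$ because
$z_l=(\lambda,-\sigma')$ there. So $V$ and $V'$ have a common weight.

One of $F$ and $E$ acts by a nonzero scalar, say $F$; the other case
is treated in the same way. By the first part of the proof,
$V\cong M_+(\lambda,\phi,\sigma)$ and
$V'\cong M_+(\lambda,\phi',\sigma)$, and these are equivalent if and
only if $f^r$ takes the same value, $\phi^r=\phi'^r$. The value of $F$
gives $\phi^L=\phi'^L$, which settles the case $r=L$. Otherwise $l$ is
odd, $\sigma=0$ and $\phi'^l=\pm\phi^l$. The two possibilities are
$M_+(\lambda,\phi,0)$ and $M_+(\lambda,-\phi,0)$. They are
inequivalent, and they differ by the signs of $e$ and $f$. This change
does not affect the centre, whose degrees are even by Theorem
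\ref{theo:centre}.
\qed

The criterion for equivalence is stated in \cite{AB} without an
exception. The last pair of modules shows that one is needed when $l$
is odd and $\sigma=0$. The criterion becomes valid in this case too if
the values of $f^l$ and $e^l$ are compared along with those of the
centre.

\end{document}
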